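\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Sharp thresholds for selection by smoothing]
{Smoothing and selection for transport equations: sharp thresholds and the set of all limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the concave moduli of continuity $\omega$ for which convolution can fail to select a solution of the transport equation with an autonomous divergence-free field. The condition is $\int_0 dr/\sqrt{r\omega(r)}<\infty$ in the plane and $\int_0 dr/\omega(r)<\infty$ in higher dimension. When it holds, one field and one smooth datum produce a continuum of limits for every kernel. When it fails, bounded solutions are unique. We then identify all limits of smoothings of an arbitrary divergence-free field on the torus: every incompressible measure on its integral curves is attained, by approximations which keep the integrability and, up to a constant, the modulus of continuity of the field.
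\end{abstract}

\maketitle

\section{Introduction}

This paper concerns bounded distributional solutions of
\begin{equation}\label{e:TE}
\begin{cases}
\partial_t\theta+(v\cdot\nabla_x)\theta=0\\
\theta(0,x)=\theta_{in}(x)
\end{cases}
\end{equation}
in dimension $d\ge2$, where the given field $v$ is divergence-free. By the theorems of DiPerna--Lions \cite{DL} and Ambrosio \cite{A}, such solutions are unique and stable when $v$ is Sobolev or $BV$. For rougher fields uniqueness may fail \cite{D}, and one asks whether smoothing $v$ singles out one solution.

Ciampa, Crippa and Spirito \cite{CiCrSp} showed that it does not for an unbounded field. De Lellis and Giri \cite{DG} did so for a bounded autonomous field in $\R^3$, with two smoothings designed for that field, and Pitcho \cite{P1} for a dense set of fields. Colombo, Crippa and Sorella \cite{CoCrSo} proved that convolution fails too: given $\alpha<1$ and a bound on the $C^1$ norm of the kernel, they found a nonautonomous counterexample of class $C^\alpha$. Nonuniqueness itself is now known for nonautonomous fields with any concave non-Osgood modulus, by \cite{CK} for integrable solutions and by \cite{LLT} for bounded ones.

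We find the exact regularity at which selection breaks down for autonomous fields, in every dimension. A \emph{modulus} is a continuous, concave, strictly increasing $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. We write $[f]_\omega=\sup|f(z)-f(z')|/\omega(|z-z'|)$, where $z$ includes time if $f$ depends on it, and
\[
I_2(\omega)=\int_0^1\frac{dr}{\sqrt{r\,\omega(r)}}\,,\qquad
I_d(\omega)=\int_0^1\frac{dr}{\omega(r)}\quad\text{for }d\ge3 .
\]
A \emph{kernel} is a nonnegative $\varphi\in C_c^\infty$ with integral $1$, and $\varphi_\eps$ is its usual rescaling. Convergence of solutions means weak$^*$ convergence in $L^\infty$ at every time.

\begin{theorem}\label{t:main}
Let $d\ge2$ and let $\omega$ be a modulus. If $I_d(\omega)<\infty$, there exist
\begin{itemize}
\item[(i)] an autonomous, compactly supported, divergence-free $v$ on $\R^d$ with $[v]_\omega<\infty$,
\item[(ii)] a datum $\theta_{in}\in C_c^\infty(\R^d)$ and a time $T>0$,
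\end{itemize}
with the following property. For every kernel $\varphi$, the solutions $\theta^\eps$ with field $v*\varphi_\eps$ and datum $\theta_{in}$ accumulate, as $\eps\to0$, at a continuum of distinct solutions of \eqref{e:TE} on $[0,T]$.

If $I_d(\omega)=\infty$, then \eqref{e:TE} has exactly one bounded solution for every $v$ as in {\rm(i)} and every bounded datum.
\end{theorem}

For $\omega(r)=r|\log r|^p$ near $0$, selection can thus fail exactly when $p>2$ in the plane, and exactly when $p>1$ in higher dimension. In particular Osgood's condition is not the threshold for planar autonomous fields. With $p=3$ we get, in every dimension, a field lying in all the spaces $C^\alpha$, $\alpha<1$. The examples for $d\ge3$ come from a nonautonomous one.

\begin{theorem}\label{t:main-2}
If $\int_0^1dr/\omega(r)<\infty$, there are $T>0$, a divergence-free $b$ compactly supported in $(0,T)\times\R^2$ with $[b]_\omega<\infty$, and $\rho_{in}\in C_c^\infty(\R^2)$ with the following property. For every kernel $\varphi$ on $\R\times\R^2$, the solutions with field $b*\varphi_\eps$ and datum $\rho_{in}$ accumulate at a continuum of distinct solutions.
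\end{theorem}

Our last theorem describes the limits of smoothing for \emph{every} field. Let $b\in L^1([0,1]\times\T^d)$ be Borel and divergence-free. A \emph{smoothing} of $b$ is a sequence of smooth divergence-free fields $b_n\to b$ in $L^1$. An \emph{incompressible flow} of $b$ is a probability measure $\eta$ on $\Omega=C([0,1];\T^d)$, concentrated on integral curves of $b$, under which $\gamma(t)$ is uniformly distributed for each $t$ (cf.\ \cite{Br}). A smooth field has exactly one.

\begin{theorem}\label{t:all}
Let $d\ge2$. A measure $\eta$ is the narrow limit of the incompressible flows of some smoothing $(b_n)$ of $b$ if and only if it is an incompressible flow of $b$. Moreover:
\begin{itemize}
\item[(a)] if $b\in L^p$ with $p<\infty$ we can achieve $b_n\to b$ in $L^p$, and if $b\in L^\infty$ we can achieve $\sup_n\|b_n\|_\infty<\infty$;
\item[(b)] if $[b]_\omega<\infty$ for a modulus $\omega$, we can achieve $b_n\to b$ uniformly and $\sup_n[b_n]_\omega<\infty$.
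\end{itemize}
\end{theorem}

\begin{corollary}\label{c:all}
Let $\rho_{in}\in L^\infty(\T^d)$. The following statements hold whether or not the smoothings are required to satisfy {\rm(a)} or {\rm(b)}.
\begin{itemize}
\item[(i)] The limits of the solutions with datum $\rho_{in}$ along smoothings of $b$ are exactly the functions $\rho^\eta$ given by
$\int\rho^\eta(t)\psi\,dx=\int\rho_{in}(\gamma(0))\psi(\gamma(t))\,d\eta(\gamma)$,
where $\eta$ is an incompressible flow of $b$. In particular they form a convex set.
\item[(ii)] If $\rho_{in}$ is an indicator function, these limits are all the solutions with $0\le\rho\le1$.
\item[(iii)] Every bounded solution is a limit of classical solutions along a smoothing of $b$, if their smooth data are only required to converge weakly$^*$ to $\rho_{in}$.
\end{itemize}
\end{corollary}

So, for indicator data, smoothing never selects anything beyond the maximum principle. Nor does it favour the Markovian flows studied in \cite{P2}. The closest predecessor of Theorem \ref{t:all} is Shnirelman's approximation of generalized flows together with their action \cite{Sh}. It essentially gives the $L^2$ statement when $d\ge3$ and $\eta$ ends at a diffeomorphism. It fails for general planar generalized flows, and it gives no modulus of continuity.

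Several ingredients are borrowed. Step 1 is a version of the Peano snake of Alberti, Crippa and Mazzucato \cite{ACM}, in which we keep track of the transversal segments. We use it to turn large rearrangements into small ones; coarse information is also sent to fine scales in \cite{HR}. The time reflection and the passage to an autonomous field are as in \cite{DG}, and the parity flips are an idea of \cite{CoCrSo}. The planar example lives on a Cantor set of positive area, like the H\"older examples of nonuniqueness in \cite{ABC13,ABC14} and of anomalous dissipation in \cite{JS}. Planar uniqueness is proved by checking the criterion of \cite{ABC14}. Steps 9 and 10 have discrete relatives in \cite{ACG,DFKMS,SZ}.

The smoothings in Theorem \ref{t:all} depend on time even if $b$ does not. We do not determine which flows of a given field are reached by autonomous smoothings, or by convolutions alone.

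\subsection{Conventions}
By rescaling, kernels are supported in the unit ball. Uniformly bounded solutions for fields converging in $L^1_{loc}$ converge to a solution along a subsequence. For $g\in L^1$, the function $\eps\mapsto\int\theta^\eps(T)g$ is continuous on $(0,\infty)$. So, to obtain a continuum of limits, it suffices to find one $g$ for which this function has no limit at $0$.

Concavity makes $\omega(r)/r$ nonincreasing. Hence $[f]_\omega\le2A$ if $\|f\|_\infty\le A\omega(r)$ and $\operatorname{Lip}f\le A\omega(r)/r$ for some $r$. Also $[\sum f_i]_\omega\le2\sup_i[f_i]_\omega$ if the sets $\{f_i\neq0\}$ are disjoint. To \emph{run} a field $u$, given on the time interval $(0,1)$, on $(a,a+l)$ means to use $l^{-1}u((t-a)/l,x)$. This does not change its flow map. We will often use the following consequence.
\begin{itemize}
\item[(M)] Let $u$ be smooth and compactly supported in time, with $|u|+|\partial_tu|\le Mr$ and $|D_xu|\le M$, where $M\ge1$ and $\omega(r)\le1$. When run for a time $Mr/\omega(r)$, it is bounded by $\omega(r)$, has Lipschitz constant at most $2\omega(r)/r$, and has $[\,\cdot\,]_\omega\le4$.
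\end{itemize}
We set $\tau(r)=\int_0^rds/\omega(s)$ and note that $\sum_{n\ge0}5^{-n}r/\omega(5^{-n}r)\le\frac54\tau(r)$.

A \emph{rearrangement} is a measure-preserving bijection, up to null sets. We use the following classical facts. Nonatomic standard measure spaces of equal finite mass are isomorphic. Composition of rearrangements is continuous for convergence in measure. Every rearrangement of a box is a limit in measure of permutations, by translations, of the cells of uniform grids. In dimension at least $2$ it is also a limit in measure of flow maps of smooth divergence-free fields compactly supported in the interior of the box (see \cite{BG}).

\section{Construction of the nonautonomous field}

In this section we prove Theorem \ref{t:main-2}. The first two steps will be used again in Section \ref{s:all}.

\subsection{Step 1. The snake.}
Let $Q=[0,1]\times[-\frac12,\frac12]$ and $R=[0,1]\times[-h,h]$, with coordinates $(s,y)$, where $h<\frac1{16}$ is a small absolute constant. Given $n$, let $R_j$, $0\le j<25^n$, be the part of $R$ where $j\le25^ns\le j+1$. We prove:
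\begin{itemize}
\item[(S)] There are finitely many smooth area-preserving embeddings $\Gamma_\sigma:R\to Q$ and divergence-free fields $u_n\in C_c^\infty((0,1)\times(-2,2)^2)$ with
\begin{equation}\label{e:un}
|u_n|+|\partial_tu_n|\le C_05^{-n},\qquad|D_xu_n|\le C_0,
\end{equation}
such that the composition $\Phi_n$ of the flow maps of $u_0,\dots,u_{n-1}$ has the form
\[
\Phi_n(s,y)=x_j+5^{-n}\Gamma_{\sigma_j}(25^ns-j,y)\quad\text{on }R_j .
\]
Here $x_j,\sigma_j$ depend on $n$, and the squares $x_j+5^{-n}Q$ tile $Q$.
\end{itemize}

A type $\sigma$ is an ordered pair of distinct sides of $Q$. Join their midpoints by a smooth embedded arc $\gamma_\sigma:[0,1]\to Q$ which is otherwise interior and bisects the area of $Q$. We require it to be straight, of unit speed and perpendicular to $\partial Q$ near its ends. With $\nu$ the left unit normal, put $\Gamma_\sigma(s,y)=\gamma_\sigma(s)+g(s,y)\nu(s)$, where $g$ is determined by $g(s,0)=0$ and $\det D\Gamma_\sigma=1$. For small $h$ this embeds $[0,1]\times[-2h,2h]$ in $Q$ and is a rigid motion near $s=0,1$. Both components of $Q\setminus\Gamma_\sigma(R)$ have area $\frac12-h$. For the type (left, right) we take the inclusion.

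Divide $Q$ into $25$ squares. Up to a symmetry of $Q$, one of the two orderings
\[
\begin{matrix}2&3&14&15&16\\1&4&13&18&17\\0&5&12&19&24\\7&6&11&20&23\\8&9&10&21&22\end{matrix}
\qquad\qquad
\begin{matrix}2&3&24&23&22\\1&4&17&18&21\\0&5&16&19&20\\7&6&15&14&13\\8&9&10&11&12\end{matrix}
\]
is a path through all of them from the first midpoint of $\sigma$ to the second. It assigns a type $\sigma_j$ to its $j$-th square $x_j+\frac15Q$. The maps $x_j+\frac15\Gamma_{\sigma_j}(25s-j,y)$ glue to a smooth area-preserving embedding $\hat\Gamma_\sigma$. Summing over the squares, both components of $Q\setminus\hat\Gamma_\sigma(R)$ have area $\frac12-h$.

We now carry $\Gamma_\sigma$ to $\hat\Gamma_\sigma$ by a flow. At the midpoint of each side take normal and tangential coordinates $z_1,z_2$. Consider the field $(\partial_2,-\partial_1)\big(z_1z_2\chi(|z|)\log5\big)$, where $\chi=1$ on $[0,\frac18]$ and $\chi=0$ on $[\frac14,\infty)$. It is tangent to the side and independent of the orientation of the axes. The time-one map $P$ of the sum of these four fields preserves $Q$, and equals $(5z_1,z_2/5)$ near $\{z_1=0,\ |z_2|\le2h\}$. Thus $P\Gamma_\sigma=\hat\Gamma_\sigma$ near $s=0,1$.

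By the smooth Schoenflies theorem and the uniqueness of tubular neighbourhoods, there is a diffeomorphism $\Psi_\sigma$ of $Q$, equal to the identity near $\partial Q$, with $\Psi_\sigma P\Gamma_\sigma=\hat\Gamma_\sigma$ for $|y|\le\frac32h$. In each component of $\operatorname{int}Q\setminus P\Gamma_\sigma(R)$, the function $\det D\Psi_\sigma-1$ has compact support and, since the areas match, integral zero. Moser's argument \cite{Mo}, applied in these components, lets us take $\Psi_\sigma$ area-preserving. The group of compactly supported area-preserving diffeomorphisms of an open square is smoothly path connected \cite{Sm,Mo}. So $\Psi_\sigma$ is the flow map of a divergence-free field in $C_c^\infty((\frac12,1)\times\operatorname{int}Q)$.

We define $u_n$ inductively, starting from $\Phi_0=\mathrm{id}$. During $(0,\frac12)$ it performs the rescaled $P$ in every square $x_j+5^{-n}Q$; the fields of adjacent squares fit together. During $(\frac12,1)$ it performs the rescaled $\Psi_{\sigma_j}$. This proves (S).

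\subsection{Step 2. Moves across the snake.}
Fix a rearrangement $\pi$ of $[-h,h]$ and $\beta>0$. Choose a divergence-free $q\in C_c^\infty((0,1)\times\operatorname{int}R)$ whose flow map is within $\beta$ of $\mathrm{id}\times\pi$ outside a set of area $\beta$. Let $q_{n,j}$ be the push-forward of $q$ under $x_j+5^{-n}\Gamma_{\sigma_j}$. From (S) we read off:
\begin{itemize}
\item[(F)] The fields $q_{n,j}$ satisfy \eqref{e:un} with a constant $M(q)\ge1$ independent of $n$ and $j$. If $V$ is the flow map of $q_{n,j}$, then $\Phi_n^{-1}V\Phi_n$ is the identity outside $R_j$. On $R_j$ it is within $\beta$ of $\mathrm{id}\times\pi$ outside a set of area $25^{-n}\beta$.
\end{itemize}

\subsection{Step 3. Definition of $b$ and $\rho_{in}$.}
Replacing $\omega$ by $\min\{\omega,\sqrt r\}$, we assume $\omega(r)\le\sqrt r$. Put $r_n=5^{-n}$ and $\tau_n=r_n/\omega(r_n)$. Then $\sum\tau_n<\infty$, $\tau_n\ge\sqrt{r_n}$ and $\tau_n/5\le\tau_{n+1}\le\tau_n$. Let
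\[
\rho_0=\operatorname{sign}(y)\mathbf 1_R,\qquad\rho_n=\rho_0\circ\Phi_n^{-1}.
\]
By (S), $|D\rho_n|(\R^2)\le C5^n$. We fix $\rho_{in}\in C_c^\infty$ with $\|\rho_{in}-\rho_0\|_1\le|R|/8$.

For $k\ge1$ apply Step 2 with $\pi(y)=-y$ and $\beta_k=2^{-k}|R|/48$, and let $M_k$ be the constant in (F). Choose integers $n_k$ with
\begin{equation}\label{e:nk}
n_{k+1}\ge4n_k,\qquad M_ke^{M_k}\le n_k,\qquad M_k\tau_{n_k}\le2^{-k}.
\end{equation}
The $k$-th \emph{flip} is the field $\sum_jq_{n_k,j}$. It carries $\rho_{n_k}$ to $-\rho_{n_k}$ with an $L^1$ error of at most $6\beta_k$. These errors add up to at most $|R|/8$.

Let $l_n=M_k\tau_n$ if $n=n_k$, and $l_n=0$ otherwise. Set $s_n=\sum_{i\ge n}(C_0\tau_i+l_i)$. Define $b^0$ for $t\le0$ by running $u_n$ on $(-s_n+l_n,-s_{n+1})$, with $b^0=0$ at other times, and extend it by $b^0(-t,x)=-b^0(t,x)$. We obtain $b$ from $b^0$ by running the $k$-th flip on $(s_{n_k}-l_{n_k},s_{n_k})$ for each $k$. By (M), $[b]_\omega<\infty$. We prescribe the datum at time $-s_0$, so that $T=2s_0$ after a shift.

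\subsection{Step 4. Convolution.}
Constants may now depend on $\varphi$. Let $\rho,\rho'$ be transported from the same $BV$ datum $\bar\rho$ by divergence-free fields $c,c'$ which are smooth in space. Since $(\partial_t+c'\cdot\nabla)(\rho-\rho')=(c'-c)\cdot\nabla\rho$, at the final time we have
\begin{equation}\label{e:stab}
\|\rho-\rho'\|_1\le|D\bar\rho|(\R^2)\,\exp\Big(\int\|D_xc\|_\infty dt\Big)\int\|c-c'\|_\infty dt .
\end{equation}
Transport is an $L^1$ isometry, so errors made on consecutive time intervals simply add. Fix $m\ge1$ and set
\[
n=2n_k,\qquad\eps=5^{-m}r_n,\qquad b^\eps=b*\varphi_\eps .
\]

For $s_n<|t|<s_0$ we compare $b^\eps$ with $b$. Within $\eps$ of $\{s_{i+1}\le|t|\le s_i\}$, $i<n$, the field $b$ has Lipschitz constant at most $C/\tau_i$. We apply \eqref{e:stab}, with datum $\pm\rho_i$ or $\pm\rho_{i+1}$, on each of the intervals of length $C_0\tau_i$ or $l_i$. By \eqref{e:nk} the total error is at most
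\[
C\eps\sum_{i<n}5^i+C\eps\sum_{k'\le k}n_{k'}5^{n_{k'}}\le C5^{-m}+o(1)\qquad\text{as }k\to\infty .
\]

For $|t|\le s_n$ we compare $b^\eps$ with $c(t,x)=\int b^0(t,x-\eps x')\varphi(t',x')\,dt'dx'$. This field is odd in $t$, so its flow map from $-s_n$ to $s_n$ is the identity. Moreover
\begin{align*}
\int_{-s_n}^{s_n}\|D_xc\|_\infty dt&\le C\sum_{i\ge n}\min\{1,r_i/\eps\}\le Cm,\\
\int_{-s_n}^{s_n}\|c-b^\eps\|_\infty dt&\le\eps\int_{-s_{n-1}}^{s_{n-1}}\|\partial_tb^0\|_\infty dt+\sum_{k'>k}M_{k'}r_{n_{k'}}
\le C\eps\sum_{i\ge n-1}\omega(r_i)+\sum_{k'>k}n_{k'}5^{-n_{k'}} .
\end{align*}
The last expression is $o(5^{-n})$, by $\omega(r)\le\sqrt r$ and \eqref{e:nk}. So on this interval $b^\eps$ carries $\rho_n$ to itself with an error $o(1)$.

Exactly $k$ flips take place after time $s_n$. Fix $m$ with $C5^{-m}\le|R|/8$. The solution $\rho^\eps$ with datum $\rho_{in}$ then satisfies $\|\rho^\eps(s_0)-(-1)^k\rho_0\|_1\le|R|/2$ for large $k$, and therefore
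\begin{equation}\label{e:osc}
(-1)^k\int\rho^\eps(s_0)\,\rho_0\,dx\ge|R|/2 .
\end{equation}
This proves Theorem \ref{t:main-2}.

\section{Proof of Theorem \ref{t:main}}

\subsection{Step 5. Dimension at least three.}
If $I_d(\omega)=\infty$, uniqueness holds even among signed measures \cite{AB}. Otherwise take $b$ from Step 3, use coordinates $(x_0,x,z)\in\R\times\R^2\times\R^{d-3}$, and set
\[
v=E+(0,\zeta(z)b(x_0,x),0),\qquad\theta_{in}=\chi(x_0)\rho_{in}(x)\zeta(z),\qquad T=2s_0+3 .
\]
Here $E\in C_c^\infty$ is divergence-free and equals $(1,0,0)$ on a large ball. The cutoffs satisfy $\zeta=1$ for $|z|\le2$ and $\chi=1$ on $[-s_0-2,-s_0-1]$. Let $\eps$ be small, $x_0\in[s_0+1,s_0+2]$, $x\in R$ and $|z|\le1$. Along the backward trajectory from $(x_0,x,z)$ we have $v*\varphi_\eps=(1,b*\varphi'_\eps,0)$, where $\varphi'=\int\varphi\,dz$. Hence $\theta^\eps(T,x_0,x,z)=\rho^\eps(s_0,x)$, computed with the kernel $\varphi'$, and \eqref{e:osc} concludes.

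\subsection{Step 6. The planar field.}
Assume $I_2(\omega)<\infty$ and define $w(r)$ by $w\,\omega(w)=r^2$. Concavity gives $w(r/2)\le w(r)/2$, so
\[
\int_{w(r/2)}^{w(r)}\frac{ds}{\sqrt{s\,\omega(s)}}\ge\frac{w(r)}{2r}.
\]
Thus $\sum2^kw(2^{-k})<\infty$, and there are powers of two $L_k\ge2$ with $L_k\to\infty$ and $\sum L_k2^kw(2^{-k})<\infty$. Let $r_0=1$. If $r_n=2^{-k}$, put $N_n=L_k$, $r_{n+1}=r_n/N_n$ and $w_n=w(r_n)$. Define
\[
A=\sum_{i\ge0}(N_i+1)\frac{w_i}{r_i},\qquad a_n=r_n\Big(A+\sum_{i\ge n}(N_i+1)\frac{w_i}{r_i}\Big).
\]
Then $Ar_n\le a_n\le2Ar_n$, $w_n\le a_{n+1}$ and $a_n=N_na_{n+1}+(N_n+1)w_n$.

Start from $K_0=[0,a_0]^2$. Each square of generation $n$ has side $a_n$ and contains an $N_n\times N_n$ array of children of side $a_{n+1}$. They are separated from each other and from the boundary by gaps of width $w_n$. The union $K_n$ of the squares of generation $n$ has area $(a_n/r_n)^2$, and decreases to a set $K$ of area $A^2$.

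With $N=N_n$, give the child in column $i$ and row $j$, $0\le i,j<N$, the index
\[
\iota(i,j)=\begin{cases}jN+i&n\text{ even},\\ \pi(i)N+j&n\text{ odd},\end{cases}
\qquad\text{where }\pi(2l)=l,\quad\pi(2l+1)=N-1-l .
\]
This is a bijection onto $\{0,\dots,N^2-1\}$, increasing in $j$. Set $c_{K_0}=0$, and $c_{Q'}=c_Q+r_{n+1}^2\iota(i,j)$ for the child $Q'$ of $Q$. In generation $n$ the intervals $[c_Q,c_Q+r_n^2]$ tile $[0,1]$.

Fix a smooth nondecreasing $\phi$, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$. We construct smooth functions $H_n$ with $\partial_2H_n\ge0$ such that, on each square $Q=p+[0,a_n]^2$ of generation $n$,
\[
H_n(p+x)=c_Q+r_n^2\phi(x_2/a_n).
\]
Take $H_0=\phi(x_2/a_0)$ on $\R^2$, and $H_{n+1}=H_n$ outside $K_n$. For each column $i$ let $f_i:[0,a_n]\to[0,1]$ be the nondecreasing function from $0$ to $1$ which rises from $\iota(i,j)/N^2$ to $(\iota(i,j)+1)/N^2$ across row $j$, and which is an affine copy of $\phi|_{[0,1]}$ on every row and every gap. Put $f_{-1}=f_N=\phi(\cdot/a_n)$. On $Q$ we define $r_n^{-2}(H_{n+1}(p+x)-c_Q)$ to be $f_i(x_2)$ on column $i$, and
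\[
(1-\phi(\xi))f_{i-1}(x_2)+\phi(\xi)f_i(x_2)
\]
on the $i$-th vertical gap, $0\le i\le N$. Here $\xi\in[0,1]$ is the normalized horizontal coordinate in the gap. Then $H_{n+1}=H_n$ near $\partial Q$, and $H_{n+1}$ has the required properties.

All lengths involved are at least $w_n$, and $r_n^2=w_n\omega(w_n)$. So on $K_n$
\[
|\nabla H_n|+|\nabla H_{n+1}|\le C\omega(w_n),\qquad|D^2H_{n+1}|\le C\omega(w_n)/w_n ,
\]
with $C$ absolute. The second bound holds on all of $\R^2$, because $\omega(w_n)/w_n$ is nondecreasing in $n$. The first shows that $H_n$ converges in $C^1$ to some $H$, with $\|\nabla H-\nabla H_n\|_\infty\le C\omega(w_n)$. If $w_{n+1}\le|x-x'|\le w_n$, comparison with $H_{n+1}$ gives
\[
|\nabla H(x)-\nabla H(x')|\le C\omega(w_{n+1})+C|x-x'|\,\omega(w_n)/w_n\le C\omega(|x-x'|).
\]
Since $\nabla H$ is bounded, $[\nabla H]_\omega<\infty$. Finally let $D=[-1,a_0+1]^2$ and
\[
T=32|D|,\qquad v=(\partial_2,-\partial_1)(\zeta H),\qquad\theta_{in}=x_1\zeta ,
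\]
where $\zeta\in C_c^\infty$ equals $1$ within distance $T\|\nabla H\|_\infty+2$ of $D$. For $\eps<1$ the cutoff does not affect the trajectories considered below.

\subsection{Step 7. Convolution of the planar field.}
Let $H^\eps=H*\varphi_\eps$, let $X^\eps$ be the flow of $(\partial_2H^\eps,-\partial_1H^\eps)$, and set
\[
J(\eps)=\int_K\big(x_1-\theta^\eps(T,x)\big)dx=\int_K\big(x_1-X_1^\eps(-T,x)\big)dx .
\]
As $\partial_2H^\eps\ge0$, the integrand lies in $[0,T\|\nabla H\|_\infty]$. Fix $\delta<\frac18$ and take $\eps=\delta a_n$. Replacing $K$ by $K_n$ changes $J$ by $o(1)$.

On a square $Q$ of generation $n$ write $H(p+a_ny)=c_Q+r_n^2G_n(y)$. The function $G_n:[0,1]^2\to[0,1]$ does not depend on $Q$, and on the child $(i,j)$ it is within $N_n^{-2}$ of $\iota(i,j)/N_n^2$. We have $N_n\to\infty$, and the total relative width of the gaps tends to $0$. So $G_n\to y_2$ in $L^1$ along even $n$. Since $\pi(2l)+\pi(2l+1)=N-1$, we have $G_n\rightharpoonup\frac12$ along odd $n$. Therefore, uniformly on $[\delta,1-\delta]^2$,
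\[
\nabla(G_n*\varphi_\delta)\to(0,1)\quad(n\text{ even}),\qquad\nabla(G_n*\varphi_\delta)\to0\quad(n\text{ odd}).
\]
On that set $H^\eps(p+a_ny)=c_Q+r_n^2\,G_n*\varphi_\delta(y)$.

Let $n$ be odd. In the variable $y$ the speed is $(r_n/a_n)^2|\nabla G_n*\varphi_\delta|$, so points of $[2\delta,1-2\delta]^2$ move by $o(1)$ in time $T$. Hence
\begin{equation}\label{e:odd}
\limsup_{n\text{ odd}}J(\delta a_n)\le8\delta\,|K_0|\,T\|\nabla H\|_\infty .
\end{equation}

Let $n$ be even and large, and let $B$ be the union of the squares $p+a_n[\frac14,\frac34]^2$. Then $|B|\ge A^2/4$. On each of these squares $\partial_2H^\eps\ge r_n^2/(2a_n)$ and $H^\eps\in[c_Q,c_Q+r_n^2]$. Integrating along vertical lines we get, for Borel sets $\Lambda\subset\R$,
\begin{equation}\label{e:levels}
|B\cap\{H^\eps\in\Lambda\}|\le(a_n/r_n)^2|\Lambda|\le4A^2|\Lambda| .
\end{equation}
For a regular value $\lambda$ of $H^\eps$ let $t(\lambda)=\int_{D\cap\{H^\eps=\lambda\}}|\nabla H^\eps|^{-1}d\mathcal H^1$. The coarea formula gives $\int t(\lambda)\,d\lambda\le|D|$. By Sard's theorem, every $\lambda$ outside a set of measure $\frac1{32}$ is regular with $t(\lambda)<T$. By \eqref{e:levels}, the points of $B$ on such levels have area at least $A^2/8$.

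The trajectory of such a point is not periodic: otherwise the monotone coordinate $x_1$ would be constant, and $x_2$ would be a nonconstant periodic solution of a scalar autonomous equation. So the trajectory is injective and spends at most a time $t(\lambda)<T$ in $D$. The field vanishes on the horizontal sides of $D$. Going backwards, the trajectory thus leaves $D$ through the left side, and $x_1-X_1^\eps(-T,x)\ge1$. We conclude that $\liminf_{n\text{ even}}J(\delta a_n)\ge A^2/8$. For small $\delta$ this exceeds the bound in \eqref{e:odd}, so $J$ has no limit.

\subsection{Step 8. Uniqueness in the plane.}
Assume $I_2(\omega)=\infty$ and, multiplying $\omega$ by a constant, $[v]_\omega\le1$. Write $v=(\partial_2H,-\partial_1H)$ with $H\in C^1_c$. Let $Z=\{v=0\}$, and let $E^*$ be the union of all connected components of level sets of $H$ which have positive length. The main theorem of \cite{ABC14} states that bounded solutions are unique if and only if the push-forward under $H$ of Lebesgue measure on $Z\cap E^*$ is singular. With $m_x(s)=\max_{\partial B_s(x)}|v|$, we first show:
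\begin{itemize}
\item[(Z)] For almost every $x\in Z$ and every $\delta>0$, $\int_0^\delta ds/m_x(s)=\infty$.
\end{itemize}

For large $n$ we now define $w_n$, $r_n$, $e_n$ by
\[
\omega(w_n)=2^{-n},\qquad r_n=\sqrt{2^{-n}w_n},\qquad e_n=w_n/r_n=2^nr_n .
\]
Concavity gives $w_{n+1}\le w_n/2$, hence $r_{n+1}\le r_n/2$. Since $\int_{w_{n+1}}^{w_n}dr/\sqrt{r\omega(r)}\le2\sqrt2\,e_n$, we have $\sum e_n=\infty$. The sets $U_n=\{2^{-n}<|v|<2^{1-n}\}$ are disjoint, so
\[
\int\sum_nr_n^{-2}|U_n\cap B_{r_n}(x)|\,dx=\pi\sum_n|U_n|<\infty .
\]
Let $x$ be a density point of $Z$ at which the series under the integral converges. For large $n$, the radii $s\in(r_n/2,r_n)$ such that $\partial B_s(x)$ meets $Z$ have measure at least $r_n/4$. Take such an $s$. If $m_x(s)\le2^{1-n}$, then $1/m_x(s)\ge e_n/(2r_n)$. Otherwise the circle contains an arc in $U_n$ at whose ends $|v|$ equals $2^{-n}$ and $2^{1-n}$, and this arc has length at least $w_n=e_nr_n$. Integrating in $s$,
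\[
\int_{r_n/2}^{r_n}\frac{ds}{m_x(s)}+r_n^{-2}|U_n\cap B_{r_n}(x)|\ge\frac{e_n}8 .
\]
Summing over $n$ proves (Z).

By the coarea formula, for all $\lambda$ outside a null set $\Lambda$ we have $\mathcal H^1(Z\cap\{H=\lambda\})=0$ and $\int_{\{H=\lambda\}}|v|^{-1}d\mathcal H^1<\infty$. If $x\in E^*$, the level set through $x$ meets $\partial B_s(x)$ for all $s$ below some $\delta>0$. The distance from $x$ is $1$-Lipschitz, so
\[
\int_{\{H=H(x)\}}\frac{d\mathcal H^1}{|v|}\ge\int_0^\delta\frac{ds}{m_x(s)} .
\]
By (Z), $H(x)\in\Lambda$ for almost every $x\in Z\cap E^*$. The push-forward is therefore singular, and Theorem \ref{t:main} is proved.

\section{Proofs of Theorem \ref{t:all} and Corollary \ref{c:all}}\label{s:all}

The ``only if'' part is the usual compactness argument \cite{A,AC}. Let $\eta_n$ be the flows of a smoothing. For some superlinear convex $F$, the integrals $\int\!\!\int F(|\dot\gamma|)\,dt\,d\eta_n=\int\!\!\int F(|b_n|)\,dx\,dt$ are bounded, so $(\eta_n)$ is tight. A limit point $\eta$ has uniform marginals, and for every continuous field $c$ it satisfies
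\[
\int\min\Big\{1,\Big|\gamma(t)-\gamma(0)-\int_0^tc(s,\gamma(s))\,ds\Big|\Big\}\,d\eta\le\|b-c\|_1 ,
\]
where curves are lifted to $\R^d$. Letting $c\to b$ shows that $\eta$ is an incompressible flow of $b$.

The converse rests on the following statement, proved in Steps 9 and 10. In these steps $C$ depends only on $d$. We write $|x-x'|$ for the distance on $\T^d$.
\begin{itemize}
\item[(P)] Let $\tau(1)<\infty$ and let $r$ be small, depending on $d$ and $\omega$. Every rearrangement $S$ of $\T^d$ with $|S(x)-x|\le r$ is a limit in measure of flow maps of divergence-free fields $w\in C_c^\infty((0,\tau(r))\times\T^d)$ with
\[
\|w\|_\infty\le C\omega(r),\qquad[w]_\omega\le C .
\]
If $S$ is the identity outside a set $F$, these fields vanish at distance more than $Cr$ from $F$.
\end{itemize}
Call a rearrangement \emph{$r$-realizable} if it is such a limit. We have $\tau(Cr)\le C\tau(r)$ and $\omega(Cr)\le C\omega(r)$, and compressing time by a bounded factor only changes the constants. So a product of boundedly many $Cr$-realizable maps is $r$-realizable.

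\subsection{Step 9. Rearranging a cube.}
We show that every rearrangement $S$ of a cube of side $2hr$ is $r$-realizable, by fields supported within $Cr$ of the cube. We may assume that $S$ permutes the cells of a grid.

A permutation of a finite product $A\times B$ is a composition of three permutations which change only the first, the second and the first coordinate, respectively (cf.\ \cite{ACG}). Indeed, joining the $B$-coordinate of each point to that of its image defines an $|A|$-regular bipartite multigraph. By K\H onig's theorem its edges can be properly coloured by $A$, and we use the colour as the intermediate first coordinate. By induction, $S$ is a product of $2d-1$ grid permutations, each changing one coordinate.

It suffices to treat one such factor. After a rigid motion and a dilation by $1/r$, and extended by the identity, it has the form
\[
S(s,y,z)=(s,\pi_{s,z}(y),z)\quad\text{on }R\times[0,1]^{d-2},
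\]
where $\pi_{s,z}$ is constant on each of finitely many boxes $I\times Z$ partitioning $[0,1]\times[0,1]^{d-2}$. Fix $\beta>0$ and a large $n$, and proceed in three phases.

First use $u_0,\dots,u_{n-1}$, multiplied by a fixed cutoff in $z$ equal to $1$ on $[0,1]^{d-2}$. Then use simultaneously all the fields $\zeta_Z(z)q_{n,j}$ with $R_j\subset I\times[-h,h]$. Here $q$ is chosen in Step 2 for the rearrangement attached to $I\times Z$, and $\zeta_Z\in C_c^\infty(\operatorname{int}Z)$ equals $1$ on all but a fraction $\beta$ of $Z$. Last, undo the first phase. By (F), the resulting map tends to $S$ in measure as $n\to\infty$ and then $\beta\to0$.

Dilate back, put $r_i=5^{-i}r$, and run each field for the time prescribed by (M). The bounds in (P) then hold. The total time is at most
\[
C\sum_{i<n}\frac{r_i}{\omega(r_i)}+M\frac{r_n}{\omega(r_n)},
\]
where $M$ depends on $S$ and $\beta$ but not on $n$. For large $n$ this is at most $C\tau(r)$, as required.

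\subsection{Step 10. Small displacements.}
Let $S$ be as in (P). Divide $\T^d$ into cubes $B_i$ with centres $c_i$ and side $\ell\in[Lr,2Lr]$, where $L=L(d)$ is large. Call a rearrangement \emph{local} if it is a product of rearrangements of disjoint sets, the $i$-th set lying in the concentric cube $3B_i$. Local maps are $r$-realizable. Indeed, apply Step 9 to the nontrivial factors, and split them into $C$ families within which the fields have disjoint supports.

Let $A_{ij}=B_i\cap S^{-1}(B_j)$ and $m_{ij}=|A_{ij}|$. Then $m_{ij}=0$ unless the cubes touch, and $\sum_{j\ne i}m_{ij}\le2d\ell^d/L$. We simplify this matrix by composing $S$ on the right with two local maps, keeping the same notation each time.

Suppose $B_i\ne B_j$ touch but share no face. Changing one coordinate at a time gives a chain $i=k_0,\dots,k_p=j$ in $3B_i$, with consecutive cubes sharing a face. Put $E_0=A_{ij}$ and choose $E_a\subset A_{k_ak_a}$ of measure $m_{ij}$ for $0<a<p$. For large $L$ all these sets, over all pairs $(i,j)$, can be taken disjoint. The first local map performs the cycles $E_0\to E_1\to\dots\to E_{p-1}\to E_0$. The new $S$ sends $E_a$ into $B_{k_{a+1}}$, so it transfers mass only between cubes sharing a face. The second local map exchanges, for each such pair, subsets of $A_{ij}$ and $A_{ji}$ of measure $\min\{m_{ij},m_{ji}\}$. We now have $m_{ij}m_{ji}=0$ and $m_{ij}\le C\ell^d/L$ for $i\neq j$.

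Let $\mu_{ij}$ be the unit tangent vector times length measure on the segment from $c_i$ to $c_j$. With a fixed kernel, put
\[
u=\sum_{i\ne j}m_{ij}\,\mu_{ij}*\varphi_{\ell/8}.
\]
This field is divergence-free, because $\sum_jm_{ij}=\sum_jm_{ji}$. For large $L$ we have $|u|\le\ell/8$ and $|Du|\le1$, so its time-one map $U$ is $r$-realizable by (M). A nonconstant trajectory which meets a face during $[0,1]$ stays within $\ell/4$ of its centre. There $u$ is normal to the face and has one sign. The flux through the face is $m_{ij}-m_{ji}$, so $|B_i\cap U^{-1}(B_j)|=m_{ij}$ for all $i,j$.

Choose a rearrangement $P$ mapping each $A_{ij}$ onto $B_i\cap U^{-1}(B_j)$. Both $P$ and $P'=SP^{-1}U^{-1}$ preserve every cube, so they are local, and $S=P'UP$ is $r$-realizable. All the factors can be taken to be the identity at distance more than $C\ell$ from $F$. This proves (P).

\subsection{Step 11. Continuous fields.}
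We prove Theorem \ref{t:all}(b). Fix $\eta$ and assume $[b]_\omega\le1$. Extend $b$ constantly in time outside $[0,1]$ and let $b^\eps$ be its space-time convolution. If $\tau(1)=\infty$, integral curves are unique by Osgood's theorem, hence so is $\eta$, and the fields $b^\eps$ do the job. Assume then $\tau(1)<\infty$. Constants may depend on $d$ and $\|b\|_\infty$.

Let $\delta$ be the reciprocal of a large integer and $t_j=j\delta$. Choose $\eps\le\delta$ with $\tau(2\eps)\le\delta$, and define $r$ by $\tau(r)=2\delta$. Then $r\le2\delta\omega(r)\le\delta$. For each $j$ there is an isomorphism $Y_j:(\Omega,\eta)\to\T^d$ with $|Y_j(\gamma)-\gamma(t_j)|\le\eps$: map the event $\{\gamma(t_j)\in B\}$ onto $B$, for each cube $B$ of a fine grid.

On $[t_j,t_{j+1}]$ let $X(t)$ be the flow of $b^\delta$ starting at $t_j$, and let $X_j=X(t_{j+1})$. Write $X_*$ and $X^*$ for the push-forward and pull-back of vector fields; both preserve the divergence-free condition. The flow of $b^\delta+X_*a$ is $X$ composed with the flow of $a$. In particular the flow map of $b^\eps$ over this interval is $X_jW_j$, where $W_j$ is the flow map of $a=X^*(b^\eps-b^\delta)$.

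Let $\gamma$ be an integral curve of $b$, and $\tilde\gamma$ the integral curve of $b^\eps$ with $\tilde\gamma(t_j)=Y_j(\gamma)$. The function $e=|\gamma-\tilde\gamma|+\eps$ satisfies $e'\le\omega(e)$ and $e(t_j)\le2\eps$. So $\tau(e(t_{j+1}))\le2\delta$, which gives $|Y_{j+1}-X_jW_jY_j|\le r$. Since $\|D^kb^\delta\|_\infty\le C\omega(\delta)\delta^{-k}$ for $k=1,2$, the matrix $DX$ and its inverse are bounded by $2$ and are $C/\delta$-Lipschitz in space-time. Therefore
\[
S_j=X_j^{-1}Y_{j+1}Y_j^{-1}W_j^{-1}
\]
moves points by at most $2r$. Take a field $w$ given by (P) for $S_j$. As $2\delta\le\tau(2r)\le4\delta$, we can compress it into the second half of $[t_j,t_{j+1}]$. Let $\chi$ increase from $t_j$ to $t_{j+1}$, with $\chi'$ compactly supported in the open first half and $|\chi'|+\delta|\chi''|\le C$. Set
\[
\tilde b=b^\delta+X_*\big(\chi'(t)\,a(\chi(t),\cdot)+w\big)\quad\text{on }[t_j,t_{j+1}].
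\]
This defines a smooth divergence-free field on $[0,1]\times\T^d$.

To estimate it, consider the bounds
\begin{equation}\label{e:class}
\|f\|_\infty\le C\omega(\delta),\qquad[f]_\omega\le C .
\end{equation}
They hold for $b^\eps-b^\delta$ and for $w$. They are preserved by composition with $C$-Lipschitz maps of space-time, such as $(t,X(t,x))$, its inverse, and $(\chi(t),x)$. They are also preserved by multiplication with bounded $C/\delta$-Lipschitz functions, because $\omega(\delta)\min\{1,s/\delta\}\le\omega(s)$. So $\tilde b-b^\delta$ satisfies \eqref{e:class} on each interval. It vanishes near the times $t_j$, so it satisfies \eqref{e:class} globally.

The flow map of $\tilde b$ over $[t_j,t_{j+1}]$ is as close in measure as we wish to $X_jS_jW_j=Y_{j+1}Y_j^{-1}$. We can thus arrange that its flow $\tilde X$ satisfies $|\tilde X(t_j,Y_0(\gamma))-\gamma(t_j)|\le2\delta$ for all $j$, outside a set of $\eta$-measure $\delta$. All speeds are bounded, so outside that set $\sup_t|\tilde X(t,Y_0(\gamma))-\gamma(t)|\le C\delta$. Letting $\delta\to0$ proves (b).

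\subsection{Step 12. Integrable fields.}
We prove (a), which for $p=1$ contains the ``if'' part of the theorem. Fix $\kappa\in(0,1)$. Up to a null set, split $\Omega$ into finitely many Borel sets $\Omega_k$ of measure $p_k>0$, all of diameter at most $\kappa$ except possibly one of measure at most $\kappa$. Pick $\gamma_k\in\Omega_k$. Let $\bar\rho_k(t)$ be the density of the law of $\gamma(t)$ under $\eta|_{\Omega_k}$, and put $\rho_k=(1-\kappa)\bar\rho_k+\kappa p_k$. These functions solve the transport equation, have mass $p_k$, and sum to $1$. Outside $[0,1]$ extend $b$ by zero and $\rho_k$ constantly in time. Convolution gives
\[
\partial_t\rho_k^\eps+\dv(b^\eps\rho_k^\eps+m_k)=0,\qquad m_k=(b\rho_k)^\eps-b^\eps\rho_k^\eps,\qquad\sum_km_k=0 .
\]
Let $g_0=\max_k|m_k|/\rho_k^\eps$. Since $\rho_k^\eps\ge\kappa p_k$, we have $g_0\to0$ in $L^p$ as $\eps\to0$. If $b$ is bounded, we take $p=1$ and note that $g_0\le2\|b\|_\infty$. Fix $\eps$ so small that $\|g_0\|_p+\|b^\eps-b\|_p\le\kappa$ and
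\begin{equation}\label{e:tubes}
\sum_k\int|x-\gamma_k(t)|\,\rho_k^\eps(t,x)\,dx\le C\kappa\quad\text{for all }t\in[0,1].
\end{equation}
Here and below $C=C(d)$. Fix also a smooth $g$ with $g_0<g\le g_0+\kappa$. Let $\delta\le\kappa$ be a negative power of $2$, small depending on all these choices, and let $t_j=j\delta$.

\smallskip
\emph{A process in discrete time.} On $[t_j,t_{j+1}]$ let $X$ now be the flow of $b^\eps$ starting at $t_j$, and $X_j=X(t_{j+1})$. With $\sigma_k=\rho_k^\eps(t_j)$ we have
\[
\rho_k^\eps(t_{j+1})\circ X_j=\sigma_k-\dv M_k,\qquad M_k=\int_{t_j}^{t_{j+1}}X^*m_k\,dt .
\]
Moreover $\sum_kM_k=0$, $\|M_k\|_{C^1}=O(\delta)$, and $|M_k|\le2\delta g(t_j)\sigma_k$.

For $a\in\mathbb Z$ let $F_a=\{|\log_2g(t_j)-a|\le\frac23\}$. Only finitely many indices occur. Sets whose indices have the same parity are at a distance bounded below independently of $j$ and $\delta$. Write $1=\chi^0+\chi^1$, where $\chi^0,\chi^1\ge0$ are fixed smooth functions of $\log_2g(t_j)$, supported in the union of the even and of the odd $F_a$, respectively. For $s\in[0,1]$ consider successively the densities
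\[
\sigma_k-s\dv(\chi^0M_k),\qquad\sigma_k-\dv(\chi^0M_k)-s\dv(\chi^1M_k).
\]
They are at least $\sigma_k/2$ and they sum to $1$ over $k$. They solve continuity equations with velocity $\chi^iM_k$ divided by the density. The corresponding time-one maps $G_k^0$, $G_k^1$ preserve each $F_a$ of the relevant parity, move its points by at most $7\delta2^a$, and fix all other points.

Let $\Xi$ be the probability space of pairs $(k,\xi_0)$ with density $\rho_k^\eps(0,\xi_0)$. Using the maps of the $j$-th interval, define
\[
\xi_j'=G_k^0(\xi_j),\qquad\xi_j''=G_k^1(\xi_j'),\qquad\xi_{j+1}=X_j(\xi_j'').
\]
Each of these variables is uniformly distributed on $\T^d$, and $(k,\xi_j)$ has density $\rho_k^\eps(t_j)$.

\smallskip
\emph{Passing to rearrangements.} We replace these variables by uniformly close isomorphisms $Y_j,Y_j',Y_j'':\Xi\to\T^d$. Choose $Y_0$ as in Step 11. Given $Y_j$, partition the even sets $F_a$ into small pieces $B$. Let $\Theta$ be an automorphism of $\Xi$ which maps each event $\{\xi_j'\in B\}$ onto $\{\xi_j\in B\}$ and is the identity elsewhere. Put $Y_j'=Y_j\Theta$. Define $Y_j''$ from $Y_j'$ in the same way with the odd sets, and put $Y_{j+1}=X_jY_j''$. There are finitely many steps, so all the errors can be made as small as we wish.

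Then $Y_j'Y_j^{-1}$ is a product, over even $a$, of rearrangements which act within $\delta$ of $F_a$ and move points by at most $8\delta2^a$. Apply (P) to each of them with $\omega(s)=\sqrt s$, for which $\omega(r)\tau(r)=2r$, and rescale time to the first half of $[t_j,t_{j+1}]$. The fields obtained are bounded by $C2^a$. For small $\delta$ their supports are disjoint, and $g(t,X(t,x))\ge2^{a-1}$ on the $a$-th one. Treat $Y_j''(Y_j')^{-1}$ likewise on the second half, and let $w$ be the sum of all these fields. The field $\tilde b=b^\eps+X_*w$ is smooth and divergence-free on $[0,1]\times\T^d$, and
\[
|\tilde b-b^\eps|\le Cg .
\]
So $\|\tilde b-b\|_p\le C\kappa$, and $\|\tilde b\|_\infty\le C(\|b\|_\infty+\kappa)$.

The flow $\tilde X(t_j)$ of $\tilde b$ is as close in measure as we wish to $Y_jY_0^{-1}$. By \eqref{e:tubes} we can thus ensure that $|\tilde X(t_j,Y_0)-\gamma_k(t_j)|$ has mean at most $C\kappa$ on $\Xi$, for every $j$. Also $\sum_k\int_{\Omega_k}|\gamma(t_j)-\gamma_k(t_j)|\,d\eta\le C\kappa$, and the label $k$ has probability $p_k$ in both spaces. As $\kappa\to0$, the joint law of the flow of $\tilde b$ at any finite set of dyadic times therefore converges to that of $\eta$. Tightness gives narrow convergence, and Theorem \ref{t:all} is proved.

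\subsection{Step 13. From flows to solutions.}
If the flows of a smoothing converge to $\eta$, the solutions with datum $\rho_{in}$ converge to $\rho^\eta$. This is immediate for continuous data, and follows in general by $L^1$ approximation, since all marginals are uniform. With Theorem \ref{t:all} and tightness, this gives Corollary \ref{c:all}(i).

Let now $\rho$ be a solution with $0\le\rho\le1$. By the superposition principle \cite[Theorem 3.4]{AC}, a bounded nonnegative solution is the family of time marginals of a measure on integral curves of $b$. Let $\eta^1$ and $\eta^0$ be such measures for $\rho$ and $1-\rho$. Then $\eta=\eta^0+\eta^1$ is an incompressible flow of $b$. If $\rho_{in}=\mathbf 1_E$, then $\eta^1$ is the restriction of $\eta$ to $\{\gamma(0)\in E\}$, so $\rho=\rho^\eta$. Conversely every $\rho^\eta$ takes values in $[0,1]$. This proves (ii).

For (iii), an affine change of the unknown reduces us to $0\le\rho\le1$. Write $\eta^1=f\eta$ and take continuous $f_m:\Omega\to[0,1]$ converging to $f$ in $L^1(\eta)$. Let $(b_n)$ be a smoothing whose incompressible flows $\eta_n$ converge to $\eta$, and let $X_n$ be the flow of $b_n$. The solution with field $b_n$ and datum $f_m(X_n(\cdot,x))$ consists of the time marginals of $f_m\eta_n$. Along a diagonal sequence these measures converge to $\eta^1$. Mollifying the data, with an $L^1$ error tending to zero, completes the proof.

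\end{document}
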